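\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\slk}{\operatorname{sl}}

\title{\vspace{-1.2cm} Ramsey goodness with a linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph $G$ is $H$-good if the Ramsey number $R(G,H)$ equals Burr's lower bound $(|G|-1)(\chi(H)-1)+\sigma(H)$. Pokrovskiy and Sudakov showed that a path is $H$-good once its order is linear in $|H|$, and the same has since been proved for cycles and bounded degree trees. We determine all families with this property. For each fixed $k\geq2$, the members $G$ of a family of connected graphs are $H$-good for all $k$-chromatic $H$ with $|G|\geq C|H|$, for some constant $C$, if and only if they have bounded degree and fractional arboricity $1+O(1/\log|G|)$. This includes bounded degree planar graphs of logarithmic girth and logarithmic subdivisions of bounded degree graphs. Under a sparsity assumption stronger by a factor of $\log\log|G|$, the constant $C$ is independent of $\chi(H)$.
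\end{abstract}

\section{Introduction}
The Ramsey number $R(G,H)$ is the least $N$ for which one cannot colour the edges of $K_N$ red and blue while avoiding both a red $G$ and a blue $H$. Write $\chi(H)$ for the chromatic number of $H$, and $\sigma(H)$ for the least possible size of a class in a proper $\chi(H)$-colouring of $H$. By taking the red graph to be a union of disjoint cliques, Burr~\cite{Bu} showed that
\begin{equation}\label{Burr}
R(G,H)\geq(|G|-1)(\chi(H)-1)+\sigma(H)
\end{equation}
whenever $G$ is connected and $|G|\geq\sigma(H)$. Following Burr and Erd\H{o}s~\cite{BE}, we call $G$ \emph{$H$-good} if equality holds. When $H$ is fixed and $G$ is very large, general theorems of Nikiforov and Rousseau~\cite{NR} and of Allen, Brightwell, and Skokan~\cite{ABS} give large classes of good graphs.

Much less is known when $G$ is only a constant factor larger than $H$. Pokrovskiy and Sudakov~\cite{PSpaths} proved that the path $P_n$ is $H$-good for $n\geq4|H|$. For cycles, after work of Pokrovskiy and Sudakov~\cite{PScycles} and of Haslegrave, Hyde, Kim, and Liu~\cite{HHKL}, Kuang and Wang~\cite{KW} recently showed that $n\geq C|H|$ suffices. For trees of maximum degree $\Delta$, Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY} proved a conjecture of Balla, Pokrovskiy, and Sudakov~\cite{BPS} by showing that $n\geq C|H|$ suffices, with $C$ depending on $\Delta$ and $\chi(H)$. Each of these proofs is tailored to its own family.

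In this paper we determine which graphs satisfy such a theorem. Call $G$ \emph{$\ell$-sparse} if every non-empty subgraph $G'$ has
$$e(G')\leq(1+1/\ell)(|G'|-1),$$
that is, if the fractional arboricity of $G$ is at most $1+1/\ell$.

\begin{theorem}\label{Char}
Fix $k\geq2$, and let $\mathcal G$ be a family of connected graphs with at least two vertices. The following are equivalent.
\begin{enumerate}[(a)]
\item For some $C$, every $G\in\mathcal G$ is $H$-good for all $H$ with $\chi(H)=k$ and $|G|\geq C|H|$.
\item For some $C$, every $G\in\mathcal G$ satisfies $R(G,K_{|G|,|G|})\leq C|G|$.
\item For some $C$, every $G\in\mathcal G$ has maximum degree at most $C$ and is $(\log|G|)/C$-sparse.
\end{enumerate}
\end{theorem}

Thus the crude estimate (b) already forces the exact formula in (a). The necessity of (c) follows from a short random construction. Its sufficiency is our main result, which also allows $\chi(H)$ to grow.

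\begin{theorem}\label{Main}
For all $\Delta$ and $\eps>0$ there is a $C$ such that the following holds. Let $H$ be a graph, let $n\geq C|H|$, and put
$$\ell=\eps\big(\log n+\log\chi(H)\log\log n\big).$$
Then every connected $\ell$-sparse graph $G$ with $n$ vertices and maximum degree at most $\Delta$ is $H$-good.
\end{theorem}

\begin{corollary}\label{Cor}
For all $\Delta$, $t$ and $\eps>0$ there is a $C$ such that, with $\ell$ as above, a connected graph $G$ with $n\geq C|H|$ vertices and maximum degree at most $\Delta$ is $H$-good in each of these cases.
\begin{enumerate}[(i)]
\item $G$ is a tree or a cycle.
\item $G$ is obtained from some graph by subdividing every edge at least $\ell$ times.
\item $G$ has no $K_t$-minor and has girth at least $\ell$.
\end{enumerate}
\end{corollary}

Part (i) contains the theorems of~\cite{KW} and~\cite{MPY}, neither of which we use, and removes the dependence on $\chi(H)$ from the latter. For $\chi(H)\leq n^{1/\log\log n}$ we have $\ell\leq2\eps\log n$, so in this range Theorem~\ref{Main} matches the necessary condition (c). For larger $\chi(H)$ a gap of at most a factor $\log\log n$ remains.

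\section{Proof of the main theorem}
Theorem~\ref{Main} is proved by induction on $\chi(H)$. As in~\cite{PSpaths}, induction shows that in a counterexample every large set has at least $n$ vertices in its closed red neighbourhood. If large sets expand much further, we embed $G$ directly (Lemma~\ref{Expand}). Otherwise we find a small, very well connected set, which we use to link many bounded pieces of $G$ placed elsewhere. This fails only if a set of about $n$ vertices is almost cut off from the rest, and there we apply an exact embedding result (Lemma~\ref{Exact}).

We write $N(X)$ for the set of vertices with a neighbour in $X$. It may meet $X$. Put $N[X]=X\cup N(X)$, and say that $X$ \emph{misses} the vertices outside $N(X)$. Two sets are \emph{anticomplete} if they are disjoint and there is no edge between them. A set is \emph{$h$-joined} if it does not contain two anticomplete $h$-sets. Throughout, $\Delta\geq2$ and $\eps$ are fixed, $n$ is large, and $x\ll y$ means that $x$ is small enough in terms of $y$, $\Delta$ and $\eps$. Logarithms are natural, and we omit inessential rounding.

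\subsection{The structure of sparse graphs}
An $\ell$-sparse graph has girth greater than $\ell$. The next lemma is a form of the standard fact that such graphs are path-degenerate (see~\cite{LO}). Recall that the 2-core is the maximal subgraph of minimum degree at least two.

\begin{lemma}\label{Thread}
Let $\ell\geq100$, and let $G$ be a connected $\ell$-sparse graph which is not a tree. Then some cycle of $G$ contains a path of at least $\ell/4$ vertices, each of degree two in the 2-core.
\end{lemma}
\begin{proof}
Let $B$ be an end-block of the 2-core, so $B$ is 2-connected. Put $x=e(B)-|B|$ and note that $x+1\leq|B|/\ell$. Mark the at most $2x$ vertices of degree at least three in $B$. Mark also the cutvertex of the 2-core lying in $B$, or any vertex of $B$ if there is none. The marked vertices cut $B$ into at most $3x+1$ paths or cycles. One of these has at least $\ell/3$ edges, and we take its unmarked vertices.
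\end{proof}

A \emph{leaf step} adds a new vertex, the \emph{child}, joined to one old vertex, its \emph{parent}. An \emph{$r$-ear} is a path with $r$ new interior vertices joining two distinct old vertices. By Lemma~\ref{Thread}, for every $1\leq r\leq\ell/5$, a connected $\ell$-sparse graph on $n$ vertices can be built from one vertex by leaf steps and $r$-ears. The number of ears is $e(G)-n+1\leq n/\ell$.

Fix such a construction. The first vertex and all vertices of ears, including their ends, are called \emph{special}. A \emph{piece} is a subtree of $G$ without special vertices, in which one or two leaves are designated as \emph{ports} and the other vertices, of which there is at least one, as \emph{inner}. We require the following. Inner vertices have all their neighbours in the piece. One port, the \emph{entry}, is an ancestor of all other vertices of the piece. If there is a second port, its distance from the entry is odd and at least three.

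\begin{lemma}\label{Pieces}
Let $1/L\ll\xi$. If $\Delta(G)\leq\Delta$ and there are at most $n/L$ special vertices, then $G$ has at most $\xi n$ disjoint pieces, each of order at most $L$, whose inner vertices cover all but $\xi n$ vertices.
\end{lemma}
\begin{proof}
The leaf steps form a rooted forest. Take the special vertices, add at most $n/L$ vertices which split this forest into trees of order at most $L$, and close the set under lowest common ancestors. This gives a set $S$ with $|S|\leq4n/L$. Call a subtree \emph{admissible} if it has no special vertex and sends at most one edge to a child outside it. All components of $G-S$ are admissible.

Let $Q$ be admissible with top vertex $u$. Let $w$ be its vertex with a child outside $Q$, or $w=u$ if there is none. Let $w'=w$ if the distance from $u$ to $w$ is odd or zero, and let $w'$ be the parent of $w$ otherwise. Then $Q-\{u,w,w'\}$ has at most $3\Delta$ components, all admissible. The largest, if there is one, forms a piece together with its neighbours. Repeat this with the other components, for $J$ rounds in all, where $(1-1/(3\Delta))^J\leq\xi/2$. At most $\xi n/2$ vertices lie in unprocessed trees at the end. At most $\Delta|S|(3\Delta)^J\leq\xi n/6$ trees are processed, and each gives at most one piece and three removed vertices.
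\end{proof}

\subsection{Embedding by requests}
We use the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Ha}, together with the possibility of undoing steps~\cite{FFP,DKN}. Dragani\'c, Krivelevich, and Nenadov~\cite{DKN} used it to embed long subdivisions when there is a constant factor of room to spare. We need a version with several target sets, so we include the proof.

Let $U$ and $P$ be vertex sets, possibly overlapping. We call $P$ a \emph{$(D,h,c)$-pool for $U$} if every $X\subseteq U$ with $|X|\leq h$ has at least $D|X|$ neighbours in $P$, and every $h$-subset of $U$ has at least $c+2Dh$ neighbours in $P$. A \emph{state} of the pool is a set $S\subseteq P$ of \emph{occupied} vertices, some of which are \emph{owned} by a neighbour in $U$. If $x$ owns $o(x)\leq D$ vertices, define the \emph{slack} of $X\subseteq U$ by
$$\slk(X)=|(N(X)\cap P)\setminus S|-\sum_{x\in X}(D-o(x)).$$
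This function is submodular. The state is \emph{safe} if $\slk(X)\geq0$ whenever $|X|\leq2h$. The empty state is safe.

\begin{lemma}\label{Request}
Consider a safe state of a $(D,h,c)$-pool.
\begin{enumerate}[(i)]
\item If $|S|<c$, $x\in U$ and $o(x)<D$, then some unoccupied neighbour of $x$ in $P$ can be occupied, with owner $x$, so that the state stays safe.
\item If an owned vertex is released, that is, made unoccupied, then the state stays safe.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), call $X$ tight if $|X|\leq2h$ and $\slk(X)=0$. Tight sets have size less than $h$, so by submodularity a union of tight sets is tight. Let $X^*$ be the union of those not containing $x$. Since $\slk(X^*\cup\{x\})\geq0$, the vertex $x$ has a neighbour in $P\setminus(S\cup N(X^*))$. Occupying it lowers slacks by at most one, and does not lower the slack of any tight set. For (ii), releasing $y$ does not lower any slack, because $y\in N(X)$ whenever $X$ contains the owner of $y$.
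\end{proof}

We call (i) a \emph{request} by $x$. Disjoint pools are operated independently. A leaf step is embedded through a request by the image of the parent, and the first vertex of $G$ through a request by an arbitrary vertex. For $b\leq(D/2)^d$, to \emph{grow a tree} of depth $d$ with $b$ leaves from $x$ means to request $\lceil b(D/2)^{j-d}\rceil$ vertices at each depth $j\geq1$, with each vertex making at most $D/2$ requests. Such a tree has at most $4b/D+d$ non-leaves. Apart from temporary requests, no vertex will own more than $\Delta+2\leq D/2$ vertices.

Pools are obtained by \emph{pruning}: as long as some non-empty $X\subseteq U$ with $|X|\leq h$ has fewer than $D|X|$ neighbours in $P$, remove $X$ from $U$. The set $P$ may shrink during this process. Fewer than $h$ vertices are removed, provided that every $h$-subset of the original $U$ keeps at least $2Dh$ neighbours in $P$. Indeed, when the removed set first reaches size $h$, it has size less than $2h$, and so has fewer than $2Dh$ neighbours in the current $P$. When several pools are pruned together, we apply this argument to the first one that reaches its bound.

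\subsection{An exact embedding lemma}
For trees, the next lemma is due to Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY}. We follow their plan of first improving the expansion and then finishing the embedding inside a nested sequence of random sets. To accommodate cycles we use a level function on $G$, and we use up leftover vertices by a greedy rule.

\begin{lemma}\label{Exact}
There is a $\mu=\mu(\Delta,\eps)>0$ such that the following holds for large $n$. Let $G$ be a connected $(\eps\log n)$-sparse graph with $n$ vertices and $\Delta(G)\leq\Delta$. If $1\leq j\leq\mu n$, and $F$ is a graph on $n+j-1$ vertices with no anticomplete sets of sizes $j$ and $\mu n$, then $F$ contains $G$.
\end{lemma}
\begin{proof}
Put $\ell=\eps\log n$ and choose $\mu\ll1/B\ll1/K\ll1/D\ll\gamma\ll\theta\ll1$.

Let $X_0$ be a maximal set with $|X_0|<j$ and $|N[X_0]|\leq B|X_0|$. Put $a=j-|X_0|$, and work from now on inside $V=V(F)\setminus X_0$, which has $n+a-1$ vertices. Every $a$-set misses at most $(B+2)\mu n$ vertices, as one sees by adding $X_0$ to it. By maximality of $X_0$,
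\begin{equation}\label{small}
|N[X]|\geq B|X|\quad\text{whenever }|X|<a.
\end{equation}

Let $a'=\lceil a/K\rceil$, and let $E$ be the union of a maximal family of disjoint $a'$-sets which each miss more than $\gamma n$ vertices. This family has fewer than $q=4K/\gamma$ members. Otherwise, by averaging, at least $\gamma n/2$ vertices are each missed by $K$ of the first $q$ members. Then some $K$ members miss a common set of $2^{-q-1}\gamma n$ vertices, although their union has size at least $a$. By the choice of $E$,
\begin{equation}\label{top}
\text{every $a'$-subset of $V_0=V\setminus E$ misses at most $\gamma n$ vertices of $V$.}
\end{equation}

Suppose first that $a<K$, so that $a'=1$ and $|E|<q$. Delete $a-1$ vertices of smallest degree. The remaining $n$ vertices have degree at least $n/(3K)$. Map vertices of $G$ at mutual distance at least four onto the remaining vertices of $E$, and map their neighbours to distinct corresponding neighbours outside $E$. Call these vertices of $G$ fixed. As $G$ is triangle-free, all edges between fixed vertices are preserved. We finish with the switching argument of Sauer and Spencer~\cite{SaSp}. Extend the map to a bijection $f$ preserving as many edges as possible. An edge which is not preserved has an unfixed end $v$. By (\ref{top}), all but $2\Delta\gamma n+O(1)$ vertices $w$ are unfixed, lie outside $N_G[v]$, have $f(w)$ adjacent to all of $f(N_G(v))$, and have $f(v)$ adjacent to all of $f(N_G(w))$. Exchanging $f(v)$ and $f(w)$ improves $f$, a contradiction.

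Now assume that $a\geq K$, so $a'\leq2a/K$ and $|E|\leq8a/\gamma$. Let $t\geq1$ be maximal with $\theta^tn\geq a/\theta$. Put $n_i=\theta^in$ for $0\leq i\leq t$, and $n_{t+1}=0$.

\medskip\noindent\emph{Stages and levels in $G$.}
Let $d_i=\lceil\log n_i/\log(D/2)\rceil\leq\ell/100$. We dismantle $G$ in steps, keeping it connected. A step, and the vertices it deletes, belong to \emph{stage} $i$ if the number of previously deleted vertices lies in $[n_{i+1},n_i)$. By the core of the current graph we mean its 2-core, or any one vertex if it is a tree.
\begin{itemize}
\item If some vertex has distance at least two from the core, let $z$ be a farthest one, and let $z,y,x$ begin its path to the core. Delete $y$ and all its neighbours except $x$. This is a \emph{star step} $(x,y,z)$.
\item Otherwise delete the first $2d_i$ vertices of a path given by Lemma~\ref{Thread}, together with the leaves attached to them. This is an \emph{ear step}.
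\end{itemize}
We stop when at most $\Delta+1$ vertices remain. They form a tree, which we put in stage $0$.

A star step deletes at most $\Delta$ vertices, and an ear step at most $2\Delta d_i$. An ear step leaves a pendant path of at least $\ell/5$ vertices, all but one of which are deleted before the next ear step. So there are at least $\ell/20\geq2d_0$ star steps between two ear steps. The set $Q_i$ of vertices in stages $i,\dots,t$ satisfies $n_i\leq|Q_i|\leq1.01n_i$. It follows that stage $i$ contains at least $n_i/(3\Delta)$ star steps.

The \emph{level} of a vertex is $\phi(v)=\max_{0\leq i\leq t}(i-\operatorname{dist}_G(v,Q_i))$. It is at least the stage of $v$, and the levels of adjacent vertices differ by at most one. The sets $L_i=\{v:\phi(v)\geq i\}$ satisfy
$$n_i\leq|L_i|\leq\sum_{p\geq i}(\Delta+1)^{p-i}|Q_p|\leq1.1n_i.$$
Call a star step $(x,y,z)$ of stage $i$ \emph{usable} if all of $N_G[z]$ has level $i$. Since $N_G[z]\subseteq Q_i$, this fails only if $z\in N_G[L_{i+1}]$. Thus stage $i$ has at least $n_i/(4\Delta)$ usable steps.

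\medskip\noindent\emph{Pools in $F$.}
We claim that there are sets $V_0\supseteq V_1\supseteq\dots\supseteq V_t$, with $|V_i|=|L_i|-\theta^2n_i$ for $i\geq1$, such that
\begin{equation}\label{vortex}
\text{every $a'$-subset of $V_{i-1}$ misses at most $8\gamma n_i$ vertices of $V_i$}\qquad(1\leq i\leq t),
\end{equation}
and every $(a/8)$-subset of $E$ has at least $Ba/20$ neighbours in $V_0\setminus V_1$.

Choose $V_i$ at random in $V_{i-1}$. Put $\lambda=n_i/a'\geq K\theta^{i-t}$. By Hoeffding's inequality, the proportion missed by a given $a'$-set rises by more than $\gamma2^{i-t}$, on passing from $V_{i-1}$ to $V_i$, with probability at most $\exp(-\gamma^24^{i-t}n_i)\leq\exp(-\gamma^2\sqrt\lambda\,a')$. There are at most $(6\lambda/\theta)^{a'}$ such sets in $V_{i-1}$, so with probability at least $3/4$ this happens for none of them. Making such a choice for each $i$ in turn keeps the proportions below $4\gamma$, which gives (\ref{vortex}). By (\ref{small}), an $(a/8)$-subset of $E$ has at least $Ba/10$ neighbours in $V_0$. More than half of them fall in $V_1$ with probability at most $e^{-Ba/40}$, and there are at most $2^{8a/\gamma}$ such subsets. This proves the claim.

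Put $V_{t+1}=\emptyset$, $P_i=V_i\setminus V_{i+1}$, $P_{-1}=E$ and $P_{t+1}=\emptyset$. Let $U_i$ denote the current value of $P_{i-1}\cup P_i\cup P_{i+1}$. Set $s_0=1$, $h_0=a/4$, and $s_i=2^{t-i}$, $h_i=a'$ for $i\geq1$, so that $s_iDh_i\leq\gamma n_i$. We prune all the pools together. If a non-empty $X\subseteq U_i$ with $|X|\leq h_i$ has fewer than $s_iD|X|$ neighbours in $P_i$, we move $X$ to $P_{-1}$ when $i\geq1$, and discard $X$ when $i=0$.

Up to the first time that some index $i$ accounts for $h_i$ vertices, each pool loses at most $a$ vertices. Up to that time, for $i\geq1$, every $a'$-subset of $V_{i-1}$ keeps $n_i/2$ neighbours in $P_i$. Every $(a/4)$-set contains $a/8$ vertices of $E$ or $a'$ vertices of $V_0$, and so keeps $Ba/20-a\geq2Da$ neighbours in $P_0$. Hence each index $i$ accounts for fewer than $h_i$ vertices. After pruning, $P_0$ is a $(D,a,|P_0|-10\gamma n)$-pool for $U_0$, and $P_i$ is an $(s_iD,a',|P_i|-10\gamma n_i)$-pool for $U_i$ when $i\geq1$.

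Let $W_i$ consist of $P_{-1},\dots,P_i$ and the discarded vertices. For $i<t$, at most $(t-i+1)a'+a/4\leq\theta n_{i+1}$ vertices of $V_{i+1}$ were pruned. Therefore, for $0\leq i\leq t$,
\begin{equation}\label{count}
a-1+\theta^2n_{i+1}\ \leq\ |W_i|-|\{v:\phi(v)\leq i\}|\ \leq\ a-1+2\theta n_{i+1}.
\end{equation}

\medskip\noindent\emph{The embedding.}
We rebuild $G$ in reverse order, so that stage $0$ comes first. A vertex of level $i$ is placed in $P_i$ by a request, except as described next.

At the start of stage $i$, there will be at most $3\theta n_i$ unused vertices in $P_{i-1}$. This is true for $i=0$, and is checked below for $i\geq1$. No further requests will be made to $P_{i-1}$. We use up these vertices in two rounds, each lasting for $5\theta n_i$ usable steps. At the start of a round, every unused $u\in P_{i-1}$ requests some vertices of $P_i$, called its \emph{markers}: one in the first round and $s_i$ in the second. Suppose that at a usable step $(x,y,z)$ the image of $x$ is adjacent to a marker $w$ of an unused $u$. Then we map $y$ to $w$ and $z$ to $u$, and release the other markers of $u$. All neighbours of $z$ have level $i$, so $u\in U_i$ can make the requests needed later. At the end of a round all remaining markers are released.

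Fewer than $a'$ markers remain at the end of a round. Otherwise, by (\ref{top}) or (\ref{vortex}), they miss at most $8\gamma n_i/\theta$ vertices of $U_i$. So the rule would have applied in all but $8\Delta\gamma n_i/\theta<\theta n_i$ usable steps of the round, whereas it can apply at most $3\theta n_i$ times. Thus fewer than $a'$ vertices of $P_{i-1}$ are unused after the first round, and fewer than $a'/s_i$ after the second. From then on $W_{i-1}$ has at most $a/4+\sum_p a'/s_p\leq a/2$ unused vertices.

To embed an ear $v_0v_1\dots v_{2d+1}$ of stage $i$, where $d=d_i$, let $p=\min\{\phi(v_d),\phi(v_{d+1})\}\geq i$. Grow trees of depth $d$ with $9\gamma n_p$ leaves from the images of $v_0$ and $v_{2d+1}$. At each depth, use the pool given by the level of the corresponding vertex of the ear. Both sets of leaves lie in $V_p$, so by (\ref{top}) or (\ref{vortex}) there is an edge between them. Keep the resulting path and release the rest. The pool used at depth $d-r$ has index at most $p+1+r$. So, apart from the ear itself, the two trees take at most $18\gamma\theta^{-1}n_{i'}\sum_{r\geq0}(\theta D/2)^{-r}\leq40\gamma n_{i'}/\theta$ vertices from any pool $P_{i'}$.

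It remains to check that all requests can be met. As $\gamma\ll\theta$, it suffices that $P_i$ has $\theta^3n_i$ unoccupied vertices until the end of stage $i$, disregarding these temporary trees. The size of $P_i$ is at least the number of vertices of level $i$ minus $2\theta n_i$. Until the rounds of stage $i$ are over, at least $n_i/(5\Delta)$ vertices of level $i$ are unembedded and $P_i$ has at most $3\theta n_i$ markers, so the condition holds. After the rounds, (\ref{count}) shows that $P_i$ has at least $a/2-1+\theta^2n_{i+1}\geq\theta^3n_i$ unoccupied vertices. For $i=t$ this uses $n_t<a/\theta^2$. Finally, at the end of a stage $i<t$, all vertices of level at most $i$ have been placed in $W_i$. So (\ref{count}) leaves at most $3\theta n_{i+1}$ unused vertices in $P_i$, as required for the next stage.
\end{proof}

\subsection{The expanding case}
Given $H$ with $\chi(H)=k$, put $m=\lceil|H|/k\rceil$, so that $km\leq2|H|$. For a vertex set $X$ of a graph $\Gamma$, let $\alpha(X)$ be the largest number of pairwise anticomplete $m$-subsets of $X$. If the complement of $\Gamma$ contains no $H$, then $\alpha(V(\Gamma))<2k$, since $2k$ such sets could be grouped to hold the colour classes of $H$.

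We use an expander whose rate of expansion depends on the size of the set, as in~\cite{ShSu,KW}, and a device for correcting path lengths in the spirit of the adjusters of Liu and Montgomery~\cite{LM}. See also the hybrid expanders of Dragani\'c~\cite{Dr}. We also need a theorem of Pokrovskiy~\cite{Po}: if $K_{m,\dots,m}$ has $p$ parts, then
\begin{equation}\label{pathbound}
R(P_s,K_{m,\dots,m})\leq(p-1)(s-1)+p(m-1)+1\leq p(s+m).
\end{equation}

\begin{lemma}\label{Expand}
There are $\delta>0$ and $T$, depending only on $\Delta$ and $\eps$, such that the following holds for large $C$. Let $G$ and $H$ be as in Theorem~\ref{Main}, with $k=\chi(H)$. Let $\Gamma$ be a graph with $kn/3\leq|\Gamma|\leq kn$ whose complement contains no $H$. If every set $X$ of size $\delta n$ has $\alpha(X)\geq T$, then $\Gamma$ contains $G$.
\end{lemma}
\begin{proof}
Let $M=10^{12}$ and choose $1/C\ll1/T\ll1/B\ll1/D\ll1/M$. Put $\delta=1/D$ and $h=\delta n$, and write $\|X\|=|X|/n$. Since $2k>T$, we have $\gamma=B/\log k<1$. Define a non-increasing function by
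$$g(x)=6(k/x)^\gamma(1+x^{-1/3})\quad(1\leq x\leq k),\qquad g(x)=g(1)=12e^B\quad(x<1).$$
Let $F$ be a minimal vertex set with $|F|\geq h$ and $\alpha(F)\leq\|F\|g(\|F\|)$. One exists because $V(\Gamma)$ has these properties. Put $\kappa=\|F\|\geq T/g(1)\geq10D$, and take all neighbourhoods inside $F$.

Suppose that $X\subseteq F$ is non-empty and $Y=F\setminus N[X]$ has at least $h$ vertices. By minimality $\alpha(Y)\geq\|Y\|g(\kappa)$. As $\alpha(X)+\alpha(Y)\leq\alpha(F)$, we get $\|N[X]\|\geq\alpha(X)/g(\kappa)$. Using minimality again for (E2), this has two consequences.
\begin{itemize}
\item[(E1)] If $\alpha(X)\geq T$, in particular if $|X|\geq h$, then $|N[X]|\geq9Dn$.
\item[(E2)] If $x=\|X\|\in[1,\kappa/2]$ and $|F\setminus N[X]|\geq h$, then
$$\|N[X]\|\geq xg(x)/g(\kappa)\geq x(\kappa/x)^\gamma+x^{2/3}/10.$$
\end{itemize}
By (E1), pruning fewer than $h$ vertices of $F$ gives a set $P$ which is a $(D,h,Dn)$-pool for itself.

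Let $b=n$ if $\kappa\leq\sqrt n$, and $b=n\log^2n$ otherwise. In the second case $(\kappa/x)^\gamma\geq e^{B/4}$ for $x\leq2\log^2n$. So, by (E1) and (E2), every $X\subseteq P$ with $h\leq|X|\leq2b$ has at least $4D\max\{|X|,n\}$ neighbours in $P$. Then $P$ is also a $(D,b,2Db)$-pool, and the two notions of safety agree when at most $Dn$ vertices are occupied. In both cases we may therefore occupy up to $Db$ vertices by requests.

Let $d=\lceil2\log n/\log(D/2)\rceil+1$ and $J=\lceil2\gamma^{-1}\log\log k\rceil$, so that $2J+1\leq\log^2k\leq k$. Then $r=3d+2J\leq\ell/5$, and we build $G$ by leaf steps and $r$-ears. Leaf steps are done by requests. Embedding an ear will leave at most $2J$ released vertices which each still own one vertex. We call them \emph{tired} from then on. There are never more than $2Jn/\ell\leq n$ tired vertices, and no vertex will become tired twice.

Suppose that we have to join $u$ and $v$ by an $r$-ear. Grow a tree of depth $d-1$ with $2b$ leaves from $u$, and let each leaf request one child. At least $b$ of these children have parents which are not tired. With $p=\alpha(F)+1\leq\min\{2k,2g(1)\kappa\}$, we have $p(2J+1+m)\leq b$. So by (\ref{pathbound}) these children contain a path $q_0q_1\dots q_{2J}$. Release all of the tree except the branches leading to the $q_i$. We now have $u$--$q_0$ paths of every length from $d$ to $d+2J$.

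Next grow trees of depth $d$ from $q_0$ and from $v$, with sets of leaves $X_0$ and $Y_0$ of size $Mn$. The set $S$ of occupied vertices has $|S\setminus(X_0\cup Y_0)|\leq3n$. We must connect $X_0$ to $Y_0$ by a short path while keeping the state safe. For $1\leq j\leq J$, let $\mathcal X_j$ be the family of sets $X\subseteq P$ with $|X|\leq2h$ and $\slk(X)\leq2j$. Let $Z_j$ be the set of unoccupied vertices of $P$ adjacent to $\bigcup\mathcal X_j$.

\begin{claim}
$|Z_j|\leq(j+1)n$.
\end{claim}
\begin{proof}
By (E1), each member of $\mathcal X_j$ has size less than $h$. Suppose that $|\bigcup\mathcal X_j|\geq h$, and take a subfamily whose union has size between $h$ and $2h$. This union contains a set $Y$ with $|Y|=Tm$ and $\alpha(Y)\geq T$. Cover $Y$ by at most $Tm$ members of the subfamily, with union $X$. Submodularity and safety give $\slk(X)\leq2JTm\leq4T|H|\leq n$. But (E1) gives $\slk(X)\geq9Dn-3h-|S|-2Dh>n$. So $|\bigcup\mathcal X_j|<h$. This set is then a union of fewer than $h$ members of $\mathcal X_j$, so its slack is at most $2jh$. Hence $|Z_j|\leq2jh+Dh\leq(j+1)n$.
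\end{proof}

Obtain $X_j$ from $X_{j-1}$ by adding its neighbours in $P\setminus(S\cup Z_j)$, and define $Y_j$ in the same way. Put $x_j=\|X_j\|$. Suppose that $X_J$ has no neighbour in $Y_0$. As long as $x_{j-1}\leq\kappa/2$, (E2) and the claim give
$$x_j\geq x_{j-1}(\kappa/x_{j-1})^\gamma+x_{j-1}^{2/3}/10-6j.$$
By induction $x_j^{1/3}\geq10^4+j/100$. Indeed, this bound for $j-1$ gives $6j\leq x_{j-1}^{2/3}/20$, and hence $x_j\geq x_{j-1}+x_{j-1}^{2/3}/20$. It also follows that $\log(\kappa/x_j)\leq(1-\gamma)\log(\kappa/x_{j-1})$. Since $\kappa\leq k$, we get $x_J>\kappa/2$. The same holds for $Y_J$ if it has no neighbour in $X_0$, and then $X_J$ and $Y_J$ intersect.

In every case there is an $X_0$--$Y_0$ path whose interior vertices are unoccupied and can be labelled by $1,\dots,J$, with each label used at most twice, so that vertices labelled $j$ lie outside $Z_j$. Occupy these vertices without giving them owners. If $|X|\leq2h$, then a vertex labelled $j$ lies in $N(X)$ only if $2j<\slk(X)$. Thus at most $\slk(X)$ of them lie in $N(X)$, and the state stays safe.

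The connecting path has length $2J+1-i$ for some $0\leq i\leq2J$. Combine it with the $u$--$q_0$ path of length $d+i$ and with one branch of each of the last two trees. This gives a $u$--$v$ path of length $3d+2J+1=r+1$. Release the other vertices of the three trees. Only the parents of $q_0,\dots,q_{i-1}$ become tired.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{Main}]
By (\ref{Burr}), only the upper bound is needed. We may assume that $H=K_{m_1,\dots,m_k}$ with $m_1\leq\dots\leq m_k$. Take $\mu,\delta,T$ from Lemmas~\ref{Exact} and~\ref{Expand}, and choose
$$1/C\ll\zeta_T\ll\dots\ll\zeta_2\ll\zeta_1\ll\mu,\delta,1/T.$$
We use induction on $k$, the case $k=1$ being trivial. Let $k\geq2$, and let $\Gamma$ be the red graph of a colouring on $(k-1)(n-1)+m_1$ vertices with no red $G$ and no blue $H$. Every set of $|H|$ vertices spans an edge of $\Gamma$.

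\begin{claim}\label{Ind}
If $|X|\geq|H|$, then $|N[X]|\geq n$. If $|N[X]|\leq2n-2$, then $X$ is $|H|$-joined.
\end{claim}
\begin{proof}
If the first statement fails, induction gives a blue $K_{m_1,\dots,m_{k-1}}$ outside $N[X]$, and $X$ supplies the last part. If the second fails, then $X$ supplies the last two parts, and for $k\geq3$ induction gives the others outside $N[X]$.
\end{proof}

By Lemma~\ref{Expand}, some set of size $\delta n$ has $\alpha<T$. Let $i\leq T$ be maximal such that this set contains $i$ pairwise anticomplete sets of size $\zeta_in$, and let $Z$ be one of them. Then $i<T$. Put $\zeta=\zeta_i$ and $h=\zeta_{i+1}n$. By maximality, $Z$ is $h$-joined. Choose further constants with
$$\zeta_{i+1}\ll\nu,1/D\ll1/L\ll\xi\ll\eta\ll\zeta.$$

Call $X$ \emph{poor} if $|X|=\nu n$ and $|N[X]\cup Z|\leq(1+\eta)n$. Let $W$ be the union of a maximal family of disjoint poor sets $X_1,\dots,X_q$ outside $Z$. Any two of them satisfy $|N[X_a\cup X_b]|\leq(2+2\eta-\zeta)n\leq2n-2$, so their union is $|H|$-joined. In particular, each $X_a$ has fewer than $|H|$ vertices outside $N[X_1]$. Hence $q\leq3/\nu$ and $q|H|\leq h$. It follows that $W$ is $h$-joined and that $|Z\cup W|\leq(1+\eta)n+h$. Let $O=V(\Gamma)\setminus(Z\cup W)$.

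\begin{claim}\label{Cut}
There is no matching of size $\eta n$ between $Z\cup W$ and $O$.
\end{claim}
\begin{proof}
Suppose that there is one. We will embed $G$. Name the sets $Z,W$ as $A,A'$ in such a way that there is a matching of size $\eta n/2$ from $A$ to $O$. Build $G$ by leaf steps and $2d$-ears, where $d=\lceil\log n/\log(D/2)\rceil$. There are at most $1+(2d+2)n/\ell\leq n/L$ special vertices, so we may take the pieces given by Lemma~\ref{Pieces}. The \emph{shape} of a piece is its isomorphism type with the entry and the other port marked. The number $t$ of shapes is bounded in terms of $L$.

Assign to $A'$ a maximal set of pieces whose total number $s(A')$ of inner vertices is at most $|A'|-\eta n/5$, assigning none if this bound is negative. Then assign to $O$ a minimal set of further pieces, with $s(O)$ inner vertices, such that
\begin{equation}\label{load}
n-s(A')-s(O)\leq|A|-\eta n/5.
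\end{equation}
This is possible since $|A|\geq\eta n/2$. If $s(O)>0$, these choices give $|Z\cup W|+s(O)\leq n+2\eta n/5+2L$.

Let $\Omega\in\{A',O\}$ have $s(\Omega)>0$. We claim that
\begin{equation}\label{grow}
|N[X]\cap\Omega|>s(\Omega)+\eta n/10\quad\text{for every $X\subseteq\Omega$ of size $\nu n$.}
\end{equation}
For $\Omega=A'$ this holds because $A'$ is $h$-joined. For $\Omega=O$, a set violating it would be poor, contrary to the maximality of $W$.

If $s(A')>0$, then $|W|\geq\eta n/5$. By Claim~\ref{Ind}, any $|H|$ vertices of a poor set $X_a$ have at least $(\zeta-\eta)n$ neighbours in $Z$. So a maximal matching between $Z$ and $W$ has at least $3\xi n$ edges. We may therefore fix, for each $\Omega$ with $s(\Omega)>0$, a matching of size $3\xi n$ from $A$ to $\Omega$, with these matchings vertex-disjoint.

A \emph{gadget} is a copy of a shape in $\Gamma$ with its ports in $A$ and its inner vertices outside $A$. If $c>0$ pieces of some shape are assigned to $\Omega$, we construct $c+\nu n$ gadgets of this shape with inner vertices in $\Omega$, all gadgets being disjoint. We start with $c+3L\nu n$ unused matching edges, or twice as many if the shape has two ports. Their ends in $A$ are the ports. In all this needs at most $2\xi n+6tL\nu n\leq3\xi n$ edges.

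The partial copies are extended in parallel, by one vertex each at a time, and will use at most $s(\Omega)+3tL^2\nu n\leq s(\Omega)+\eta n/10$ vertices of $\Omega$ in total. For each extension, take a maximal matching from the vertices needing a new neighbour to the unused vertices of $\Omega$. By (\ref{grow}), fewer than $\nu n$ are unmatched, and we abandon their copies. For a shape with two ports at distance $2p+1$, we first extend the starting edges to paths of length $p$. Since any $|H|$ vertices span an edge, all but $|H|$ of the far ends can be paired by edges, giving paths of length $2p+1$ between ports. We then add the remaining vertices of the shape. At least $c+\nu n$ copies survive.

For each shape used, let the entries of its gadgets form a pool. Let the vertices of $A$ which are not ports form the \emph{main pool}, of size at least $|A|-6\xi n$. Every $h$-subset of $A$ misses at most $2h$ vertices of $A$. Prune all these pools for $A$ with parameters $D$ and $h$, deleting pruned vertices and abandoning any gadget which contains one. Each pool loses at most $(t+2)h$ vertices. Afterwards, the pool of each shape can serve as many requests as there are assigned pieces of that shape, and the main pool is a $(D,h,|A|-\eta n/10)$-pool.

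Now embed $G$ in the order of its construction. When the entry of an assigned piece is due, the image of its parent makes a request to the pool of that shape, and we map the whole piece to the gadget obtained. All other leaf steps use the main pool. For an ear, grow trees of depth $d$ with $h$ leaves in the main pool from both ends. Join them by an edge between their leaves, which exists as $A$ is $h$-joined, and release the unused vertices. Inner vertices of assigned pieces never need to make requests, so all requests come from $A$. By (\ref{load}), the main pool is never exhausted. This gives a red $G$, a contradiction.
\end{proof}

By Claim~\ref{Cut} and K\H{o}nig's theorem, a set $S$ of fewer than $\eta n$ vertices meets all edges between $Z\cup W$ and $O$. Let $U=(Z\cup W)\setminus S$. Then $N[U]\subseteq U\cup S$ and $|U|\geq|H|$. By Claim~\ref{Ind}, $n\leq|N[U]|\leq(1+3\eta)n$. Write $|N[U]|=n+j-1$, where $1\leq j\leq\mu n$.

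As $\Gamma$ contains no $G$, Lemma~\ref{Exact} gives anticomplete sets $X,Y\subseteq N[U]$ with $|X|=j$ and $|Y|=\mu n$. The set $Y\cap U$ has at least $(\mu-\eta)n\geq|H|$ vertices. Its closed neighbourhood lies in $N[U]\setminus X$, which has only $n-1$ vertices. This contradicts Claim~\ref{Ind}.
\end{proof}

For the converse we use sparse random graphs. The degree part of the next lemma is essentially an observation from~\cite{MPY}.

\begin{lemma}\label{Converse}
For every $A$ there is a $C$ such that every connected graph $G$ on $n\geq2$ vertices with $R(G,K_{m,m})\leq Am$ for some $m$ has maximum degree at most $C$ and is $(\log n)/C$-sparse.
\end{lemma}
\begin{proof}
We may assume that $A\geq1$ and that $n$ is large. Let $N=3Am\geq n$ and $d=20A^2$, and colour each edge of $K_N$ red independently with probability $d/N$. There is a blue $K_{m,m}$ with probability at most $4^Ne^{-dm^2/N}=o(1)$. With high probability there are at most $dN$ red edges, so at most $N/3$ vertices have red degree above $6d$. Deleting them leaves a colouring which must contain a red $G$, and hence $\Delta(G)\leq6d$.

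Define $\ell$ by $d^{\ell+1}=\sqrt N$. If $G$ is not $\ell$-sparse, it has a subgraph with $v$ vertices and $v-1+x$ edges, where $x>(v-1)/\ell$, so that $x\geq1$. The expected number of red copies of this subgraph is at most
$$N^v(d/N)^{v-1+x}\leq N(d^{\ell+1}/N)^x\leq\sqrt N.$$
With high probability, deleting a vertex from each copy leaves more than $Am$ vertices, with no red $G$ and no blue $K_{m,m}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Char}]
Graphs of bounded order can be ignored by increasing the constants, so let $n=|G|$ be large. Lemma~\ref{Converse} shows that (b) implies (c). If (a) holds, take $H=K_{m,\dots,m}$ with $k$ parts and $m=\lfloor n/(Ck)\rfloor$. Then $R(G,K_{m,m})\leq R(G,H)\leq kn\leq2Ck^2m$, and Lemma~\ref{Converse} again gives (c).

Suppose that (c) holds. Theorem~\ref{Main} with $\eps=1/(2C)$ gives (a). For (b), let $C'$ be the constant of Theorem~\ref{Main} for $\Delta=C+1$ and $\eps=1/(4C)$. Attach a pendant path to $G$ to obtain a graph $G^+$ with $2C'n$ vertices. It is still $(\log n)/C$-sparse, so it is $K_{n,n}$-good. Hence $R(G,K_{n,n})\leq(2C'+1)n$.
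\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
It suffices to show that $G$ is $c\ell$-sparse for some $c=c(t)>0$, and for this we need only consider connected subgraphs $G'$ which contain a cycle. Case (i) is immediate. In case (ii), if $G'$ has $|G'|-1+x$ edges, then it contains at least $x$ complete subdivided edges, so $|G'|-1\geq\ell x$.

In case (iii), choose a maximal set of centres in $G'$ at mutual distance greater than $\ell/5$. Assign each vertex to its nearest centre, breaking ties by a fixed order. Each class is connected, has at least $\ell/10$ vertices, and has radius at most $\ell/5$. By the girth condition, the classes induce trees and there is at most one edge between any two. Contracting the classes and applying Mader's linear bound~\cite{Ma} on the number of edges in a $K_t$-minor-free graph gives $e(G')\leq|G'|-1+O_t(|G'|/\ell)$.
\end{proof}

\section{Concluding remarks}
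We do not know whether Theorem~\ref{Main} holds with $\ell=\eps\log n$ when $\chi(H)$ is as large as a power of $n$. If it does, then the restriction on $\chi(H)$ can be dropped from Theorem~\ref{Char}(a) altogether. The term $\log\chi(H)\log\log n$ is used only to accommodate the length $J$ in Lemma~\ref{Expand}.

Our constant $C$ is very large. In particular, the method does not reach the explicit bound $n\geq\chi(H)|H|$, conjectured for cycles in~\cite{ABS}, when $\chi(H)$ is small. For trees, a construction in~\cite{MPY} shows that $C$ must grow at least like $\Delta/\log\Delta$, and it would be interesting to find its true order.

Finally, the proof of Lemma~\ref{Converse} shows that a cycle of bounded length in $G$ rules out a linear threshold. It is natural to ask whether, for large fixed $\ell$, connected $\ell$-sparse graphs of bounded degree are $H$-good once $n\geq C|H|^{1+O(1/\ell)}$, for all $H$ of a given chromatic number.

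\end{document}
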